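\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{hyperref}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Planar $SO(N)$ Lattice Gauge Theory]{Planar $SO(N)$ Lattice Gauge Theory, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu and Ganguly proved that in strongly coupled $SO(N)$ lattice gauge theory on $\Z^2$, the normalized Wilson loop expectation of a simple loop of area $k$ converges to $\beta^k$ as $N\to\infty$. We give a short proof from the definition of the model. It covers all $|\beta|<1/2$ and gives an explicit error of order $1/N$. The main step is an inequality for a single orthogonal matrix, which follows from the intermediate value theorem. Combined with one integration by parts, it takes the place of string expansions, uniqueness theorems for loop equations and large deviations. The same integration by parts shows that all planar loop expectations have polynomial limits, and that the area law lower bound fails for general loops in every dimension.
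\end{abstract}

\maketitle

\section{Introduction}
Wilson's lattice gauge theories \cite{Wilson} are Gibbs measures on families of matrices indexed by the edges of a lattice. Their basic observables are the traces of products of these matrices around loops. For the group $SO(N)$ and small inverse coupling constant $\beta$, Chatterjee \cite{Cha} proved that the normalized expectations of these traces converge as $N\to\infty$, and expressed the limits as sums over string trajectories.

Basu and Ganguly \cite{BG} evaluated the limits in two dimensions. Their main theorem says that a simple loop enclosing $k$ plaquettes has limit $\beta^k$. For one plaquette they start from Chatterjee's expansion and find cancellations among trajectories encoded by decorated trees. They pass to larger loops by two gauge fixings and asymptotic freeness. More recently Borga, Cao and Shogren-Knaak \cite{BCS2} recovered the formula, along with many new ones, by exploring the surface sums of \cite{BCS1}. Both proofs rest on a convergence theorem for the large $N$ expansion.

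\noindent\textbf{Our contributions:} We prove the theorem of Basu and Ganguly without any expansion, and without using any earlier result on gauge theories or random matrices. The whole proof consists of Sections \ref{s:ibp}, \ref{s:plaq} and \ref{s:simple}. The substance of the theorem is the case of one plaquette, and here our observation is the following. For \emph{every} orthogonal matrix $U$, the distance between $\frac1N\Tr U$ and $\beta$ is bounded by a weighted sum of the amounts by which $U$ violates the loop equations (Lemma \ref{l:root}). Under the Gibbs measure these amounts are of order $1/N$ in mean square (Lemma \ref{l:small}). Thus the existence of the limit, its value and the rate of convergence are obtained in one step. We also give short proofs of the two other main results of \cite{BG}.

Several of the ingredients are classical. The reduction of the planar theory to one plaquette goes back to Migdal \cite{Mig}, Gross and Witten \cite{GW} and Wadia \cite{Wadia}, and Section \ref{s:simple} is a version of it for arbitrary simple loops and finite volumes. The $U(N)$ one-plaquette model was solved in \cite{GW,Wadia}, and Hiai and Petz \cite{HP} made the solution rigorous through a large deviation principle. Closer to our argument, Paffuti and Rossi \cite{PR} and Friedan \cite{Fri} assumed large $N$ factorization and solved the loop equations of this model by means of a generating function; see also \cite[Section 4.2]{RCV}. We use their generating function.

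The closest rigorous work is that of Collins, Guionnet and Maurel-Segala \cite{CGM} on general unitary and orthogonal matrix models. They show that the random traces asymptotically satisfy the loop equations, prove by a contraction argument that the solution is unique for small parameters, and conclude by compactness. Lemma \ref{l:small} is a quantitative form of their first step. Lemma \ref{l:root}, which we have not found in the literature, replaces the other two and remains valid up to the Gross--Witten--Wadia transition.

\section{Definitions and Main results}\label{s:def}
We work on $\Z^d$, with $d=2$ except in Proposition \ref{p:zero} and its proof. We write $\tr=\frac1N\Tr$ for the normalized trace, so that $|\tr A|\le1$ when $A$ is orthogonal.

\subsection{Gibbs Measure}
A configuration assigns a matrix $Q_e\in SO(N)$ to every directed nearest neighbour edge $e$, subject to $Q_{e^{-1}}=Q_e^{-1}$. For a walk $\gamma=e_1\cdots e_n$ put $Q_\gamma=Q_{e_1}\cdots Q_{e_n}$. If $\gamma$ is closed, then $\Tr Q_\gamma$ depends neither on its starting point nor on its direction. In particular $\Tr Q_p$ is well defined for a plaquette $p$, that is, a unit square of the lattice.

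For $\beta\in\R$ and a finite set $P$ of plaquettes, let $\E_P$ denote expectation under the probability measure whose density with respect to product Haar measure is proportional to
\[
\exp\Bigl(N\beta\sum_{p\in P}\Tr Q_p\Bigr).
\]
The lattice gauge theory on a finite set $\Lambda\subset\Z^d$ is obtained by taking for $P$ all the plaquettes with vertices in $\Lambda$. We denote its expectation by $\langle\cdot\rangle_{\Lambda,N,\beta}$. The edges outside $\Lambda$ are then independent of those inside and play no role.

\subsection{Wilson Loops and Area}
A loop $\ell$ is a closed walk without backtracks, and its Wilson loop variable is $W_\ell=\Tr Q_\ell$. Fix any sequence of finite sets $\Lambda_N$ increasing to $\Z^d$, and write
\[
w(\ell,\beta)=\lim_{N\to\infty}\frac{\langle W_\ell\rangle_{\Lambda_N,N,\beta}}{N}
\]
when the limit exists.

A loop is simple if it visits no vertex twice. As in \cite{Cha,BG}, the area of $\ell$ is the least value of $\sum_p|\eta_p|$ over integer $2$-chains $\sum_p\eta_pp$ with boundary $\ell$. For a simple planar loop this is the number of enclosed plaquettes. A loop that traverses every edge equally often in the two directions has area zero.

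\subsection{Main Results}
The following theorem contains \cite[Theorems 2.7 and 2.8]{BG}.

\begin{thm}\label{t:simple}
Let $|\beta|<1/2$ and let $\ell$ be a simple loop of area $k$ in $\Z^2$. For every $N\ge1$ and every finite $\Lambda$ containing the plaquettes enclosed by $\ell$,
\[
\left|\frac{\langle W_\ell\rangle_{\Lambda,N,\beta}}{N}-\beta^k\right|\le\frac{6k}{(1-2|\beta|)^2N}.
\]
In particular $w(\ell,\beta)$ exists and equals $\beta^k$.
\end{thm}

For $\beta\neq0$ this gives the area law lower bound for simple loops \cite[Corollary 2.9]{BG}. The next theorem contains \cite[Theorems 2.11 and 4.1]{BG}.

\begin{thm}\label{t:poly}
For every loop $\ell$ in $\Z^2$ there is a polynomial $F_\ell$ with integer coefficients such that $w(\ell,\beta)=F_\ell(\beta)$ for all $|\beta|<1/2$. If $\ell$ winds $k\ge2$ times around one plaquette, then $F_\ell=0$.
\end{thm}

\begin{remark}
The results of \cite{BG} are stated on an interval $|\beta|<\beta_0$ on which the limits are given by Chatterjee's convergent power series. Necessarily $\beta_0\le1/2$, so no part of that interval is lost here. Indeed, by analyticity the limiting moments of a plaquette matrix are $\beta,0,0,\dots$ on the whole interval. These are the moments of $\frac1{2\pi}(1+2\beta\cos\theta)\,d\theta$, which is a positive measure only when $|\beta|\le1/2$.
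\end{remark}

Our last result is \cite[Proposition 2.10]{BG} with an explicit constant. It shows that the area law lower bound does not extend to all loops.

\begin{ppn}\label{p:zero}
For all $d\ge2$ and $n\ge1$ there is a loop $\ell$ of area zero in $\Z^d$ such that, for every $\beta$,
\[
\limsup_{N\to\infty}\frac{|\langle W_\ell\rangle_{\Lambda_N,N,\beta}|}{N}\le\bigl(8(d-1)|\beta|\bigr)^n.
\]
\end{ppn}

\section{Overview}
Let $\nu$ be the probability measure on $SO(N)$ whose density with respect to Haar measure is proportional to $\exp(N\beta\Tr U)$, and put
\[
m=\int\tr U\,d\nu(U).
\]
Theorem \ref{t:simple} has two halves. The analytic half is that $m=\beta+O(1/N)$. The geometric half is that a simple loop of area $k$ has normalized expectation exactly $m^k$. We first record the one formula needed for the analytic half.

\subsection{Integration by Parts}\label{s:ibp}
This is the usual derivation of loop equations \cite{MM,CGM,Cha}. Sums over $X$ will always run over the antisymmetric matrices $E_{ab}-E_{ba}$, $1\le a<b\le N$, where the $E_{ab}$ are the matrix units. Writing out the entries gives, for all real $N\times N$ matrices $A,B$,
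\begin{equation}\label{e:sums}
\sum_X\Tr(XA)\Tr(XB)=\Tr(A^TB)-\Tr(AB),\qquad
\sum_X\Tr(XAXB)=\Tr(A^TB)-\Tr A\,\Tr B.
\end{equation}

Consider a probability measure on a finite product of copies of $SO(N)$, with smooth density proportional to $e^H$. Single out one coordinate $U$, and let $\partial_X$ be the derivative at $s=0$ along $U\mapsto e^{sX}U$. Since this flow preserves Haar measure, $\E[\partial_Xf+f\,\partial_XH]=0$ for smooth $f$. Take $f=g\Tr(XV)$, where $g$ and $V$ are smooth functions with values in $\R$ and $SO(N)$ respectively, and sum over $X$. The result is
\begin{equation}\label{e:ibp}
\E[g\,D_V]=-N^{-2}\,\E[L_Vg],
\end{equation}
where
\[
D_V=\frac1{N^2}\sum_X\Bigl(\Tr(X\,\partial_XV)+\Tr(XV)\,\partial_XH\Bigr),\qquad
L_Vg=\sum_X\Tr(XV)\,\partial_Xg.
\]
The operator $L_V$ obeys the Leibniz rule. If $u$ is a word of length $n$ in the coordinates and their inverses, then $\partial_X\tr u$ is a signed sum of at most $n$ terms $\tr(XA)$, with $A$ orthogonal and not depending on $X$. The first identity in \eqref{e:sums} therefore gives
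\begin{equation}\label{e:L}
|L_V\tr u|\le2n.
\end{equation}
All of this also holds for the flow $U\mapsto e^{sX}Ue^{-sX}$, with $4n$ in place of $2n$.

\subsection{Organization of the article}
Section \ref{s:plaq} treats the analytic half. Section \ref{s:simple} treats the geometric half and completes the proof of Theorem \ref{t:simple}. Theorem \ref{t:poly} and Proposition \ref{p:zero} are proved in Sections \ref{s:poly} and \ref{s:zero}. Section \ref{s:oq} has some closing comments.

\section{Statistics for a Single Plaquette}\label{s:plaq}
In this section $\E$ and the norm $\|\cdot\|_2$ refer to $\nu$.

\begin{ppn}\label{p:plaq}
If $|\beta|<1/2$, then $\displaystyle\|\tr U-\beta\|_2\le\frac{6}{(1-2|\beta|)^2N}$.
\end{ppn}

For an orthogonal matrix $U$ put $t_j=\tr U^j=\tr U^{-j}$, so that $t_0=1$, and define
\[
\eps_k=\sum_{j=0}^{k-1}t_jt_{k-j}+\beta\,(t_{k+1}-t_{k-1}),\qquad k\ge1.
\]
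The large $N$ loop equations are the equations $\eps_k=0$. The first lemma involves no randomness.

\begin{lem}\label{l:root}
If $|\beta|<1/2$, then every orthogonal matrix $U$ satisfies
\[
|\tr U-\beta|\le2\sum_{k\ge1}|2\beta|^{k-1}|\eps_k|.
\]
\end{lem}

\begin{proof}
If $\beta=0$ this is clear, because $\eps_1=t_1$. Let $\beta\ne0$, and for real $z$ with $|z|<1$ put
\[
R(z)=\sum_{j\ge0}t_jz^j=\tr(I-zU)^{-1}.
\]
For $z\neq0$, the definition of $\eps_k$ gives
\begin{align}
\sum_{k\ge1}\eps_kz^k&=R(R-1)+\beta\Bigl(\frac{R-1-t_1z}{z}-zR\Bigr)\notag\\
&=(zR+\beta)\,\frac{R-1-\beta z}{z}+\beta(\beta-t_1).\label{e:factor}
\end{align}
The eigenvalues of $U$ have modulus one, and $\operatorname{Re}\frac1{1-\zeta}>\frac12$ when $|\zeta|<1$. Hence $R(z)>1/2$. The continuous function $zR(z)+\beta$ equals $\beta$ at $z=0$ and $\beta\bigl(1-2R(-2\beta)\bigr)$ at $z=-2\beta$, and these values have opposite signs. So it vanishes at some $z$ with $0<|z|<2|\beta|$. At that point \eqref{e:factor} yields $|\beta|\,|t_1-\beta|\le\sum_k|2\beta|^k|\eps_k|$. Divide by $|\beta|$.
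\end{proof}

\begin{lem}\label{l:small}
If $|\beta|<1/2$, then $\|\eps_k\|_2\le3k/N$ for all $k\ge1$.
\end{lem}

\begin{proof}
Apply \eqref{e:ibp} with $H=N\beta\Tr U$, $V=U^k$ and $g=\eps_k$. We have $\partial_XH=N\beta\Tr(XU)$ and $\partial_XV=\sum_{j=0}^{k-1}U^jXU^{k-j}$, so \eqref{e:sums} gives
\[
D_V=-\eps_k+\frac1N\sum_{j=0}^{k-1}\tr U^{k-2j}.
\]
By \eqref{e:L} and the Leibniz rule, $|L_V\eps_k|\le2k^2+4k|\beta|\le4k^2$. Therefore
\[
\E\,\eps_k^2\le\frac kN\,\E|\eps_k|+\frac{4k^2}{N^2}.
\]
Thus $y=N\|\eps_k\|_2/k$ satisfies $y^2\le y+4$, which forces $y\le3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plaq}]
By the two lemmas and Minkowski's inequality,
\[
\|\tr U-\beta\|_2\le\frac6N\sum_{k\ge1}k\,|2\beta|^{k-1}=\frac{6}{(1-2|\beta|)^2N}.\qedhere
\]
\end{proof}

\section{Simple Loops Factorize over Plaquettes}\label{s:simple}
\begin{ppn}\label{p:exact}
Let $\ell$ be a simple loop in $\Z^2$, let $S$ be the set of the $k$ plaquettes that it encloses, and let $P\supseteq S$ be finite. Then $\E_P\tr Q_\ell=m^k$.
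\end{ppn}

We shall remove the plaquettes of $P$ one at a time. Call an edge a \emph{boundary edge} of $P$ if it is a side of exactly one plaquette of $P$, and an \emph{inner edge} if it is a side of two.

\begin{lem}\label{l:remove}
Let $e$ be a boundary edge of $P$, with either direction, and let $p\in P$ be the plaquette containing it. Let $c$ be the walk along the other three sides of $p$ with the same initial and final vertices as $e$. Under $\E_P$, the matrix $U=Q_eQ_c^{-1}$ has law $\nu$ and is independent of the matrices on all other edges. These have the same joint law as under $\E_{P\setminus\{p\}}$.
\end{lem}

\begin{proof}
With the other edges fixed, the substitution $Q_e=UQ_c$ preserves Haar measure. Up to a constant, it turns the density into $\exp(N\beta\Tr U)$ times the density for $P\setminus\{p\}$, and the latter does not involve $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
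\textbf{Step 1: the exterior.} Suppose $P\ne S$. The exterior of $\ell$ is connected and unbounded. Hence a plaquette of $P\setminus S$ can be joined to a plaquette outside $P$ by a chain of exterior plaquettes in which consecutive ones share an edge. The edge across which the chain first leaves $P$ is a boundary edge of $P$, and is not a side of any plaquette of $S$. By Lemma \ref{l:remove}, we can delete one plaquette of $P\setminus S$ without changing the joint law of the matrices on the sides of the plaquettes of $S$. Repeating this, we may assume that $P=S$.

\textbf{Step 2: the interior.} Conjugation by any element of $O(N)$ preserves the trace and the Haar measure of $SO(N)$, hence also $\nu$. So the matrix $\int U\,d\nu$ commutes with $O(N)$, and must equal $mI$.

List $S$ as $p_1,\dots,p_k$, higher rows first, and put $S_i=\{p_{i+1},\dots,p_k\}$. The top side $e_i$ of $p_i$ is a boundary edge of $S_{i-1}$. We construct closed walks $\ell_0=\ell,\ell_1,\dots,\ell_k$, with backtracks allowed, such that
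\begin{center}
$\ell_i$ traverses each boundary edge of $S_i$ exactly once, and no inner edge of $S_i$.
\end{center}
This holds for $i=0$. Given $\ell_{i-1}$, obtain $\ell_i$ by replacing its single passage through $e_i$ with the walk along the other three sides of $p_i$. Each of these three sides either borders no plaquette of $S_i$, or was an inner edge and is now a boundary edge traversed once. So the property persists.

If we start $\ell_{i-1}$ at its passage through $e_i$, then $Q_{\ell_{i-1}}=UQ_{\ell_i}$ with $U$ as in Lemma \ref{l:remove}. Since $\ell_i$ avoids $e_i$, that lemma gives
\[
\E_{S_{i-1}}\tr Q_{\ell_{i-1}}=m\,\E_{S_i}\tr Q_{\ell_i}.
\]

It remains to check that $Q_{\ell_k}=I$. The walk $\ell_k$ uses only sides of plaquettes of $S$. It uses none of $e_1,\dots,e_k$, because $e_i$ is not a side of any later plaquette. The edges that remain contain no cycle. Indeed, such a cycle would enclose only plaquettes of $S$, so a highest horizontal edge of the cycle would be one of the $e_i$. Thus $\ell_k$ is a closed walk in a forest, and $Q_{\ell_k}=I$.
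\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
By Proposition \ref{p:exact}, $\langle W_\ell\rangle_{\Lambda,N,\beta}/N=m^k$. Since $|m|,|\beta|\le1$, we have $|m^k-\beta^k|\le k|m-\beta|\le k\|\tr U-\beta\|_2$. Now apply Proposition \ref{p:plaq}.
\end{proof}

\section{General Loops have Polynomial Limits}\label{s:poly}
In this section $|\beta|<1/2$, and limits are taken in probability as $N\to\infty$. All the variables are bounded uniformly in $N$, so their expectations converge too.

\begin{lem}\label{l:powers}
Under $\nu$ we have $t_1\to\beta$, and $t_k\to0$ for every $k\ge2$.
\end{lem}

\begin{proof}
We know that $t_1\to\beta$ and $\eps_k\to0$. If $\beta=0$, the claim follows by induction from $\eps_k=t_k+\sum_{j=1}^{k-1}t_jt_{k-j}$. Let $\beta\ne0$. The identities
\[
\eps_1=t_1-\beta+\beta t_2,\qquad \eps_2=t_2+t_1(t_1-\beta)+\beta t_3
\]
give $t_2,t_3\to0$. For $k\ge3$, every term of $\eps_k$ other than $\beta t_{k+1}$ has a factor among $t_2,\dots,t_k$. So $t_{k+1}\to0$ by induction.
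\end{proof}

By the method of moments, the empirical spectral measure of $U$ therefore converges weakly in probability to $\frac1{2\pi}(1+2\beta\cos\theta)\,d\theta$. This is \cite[Proposition 4.2]{BG}, since a plaquette matrix has the same spectral law as $U$ (see the proof of Theorem \ref{t:poly}).

Words in several matrices can be handled by a recursion. It is the form of freeness given by Voiculescu's liberation derivation \cite{Voi}, and is related to the planar Makeenko--Migdal equations \cite{Levy}. We derive it directly.

\begin{lem}\label{l:words}
Let $U_1,\dots,U_n$ be independent with law $\nu$. For every word $u$ in the letters $U_i^{\pm1}$ there is a polynomial $F_u$ with integer coefficients, not depending on $\beta$, such that $\tr u\to F_u(\beta)$.
\end{lem}

\begin{proof}
We use induction on the length of $u$. If at most one of the matrices occurs in $u$, Lemma \ref{l:powers} applies. Otherwise let $U$ be one that occurs. After a cyclic shift, $u=C_1C_2\cdots C_{2r}$ with nonempty blocks $C_j$, where the odd blocks contain only the letters $U^{\pm1}$ and the even blocks contain neither. Put $a_j=C_1\cdots C_j$ and $b_j=C_{j+1}\cdots C_{2r}$.

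Use \eqref{e:ibp} for the flow $U\mapsto e^{sX}Ue^{-sX}$, with $V=u$. Then $\partial_XH=0$ and $\partial_Xu=\sum_{j=0}^{2r-1}(-1)^ja_jXb_j$. By \eqref{e:sums},
\[
D_V=-\eta+O(1/N),\qquad\text{where}\quad\eta=\sum_{j=0}^{2r-1}(-1)^j\tr a_j\,\tr b_j.
\]
Taking $g=\eta$ and using \eqref{e:L}, we get $\E\,\eta^2\to0$. The term $j=0$ of $\eta$ is $\tr u$, and the other terms involve only shorter words. So we may take
\begin{equation}\label{e:rec}
F_u=\sum_{j=1}^{2r-1}(-1)^{j-1}F_{a_j}F_{b_j}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Fix a square box containing $\ell$, and let $N$ be so large that the box lies in $\Lambda_N$. By Step 1 in Section \ref{s:simple}, applied to the boundary of the box, we may keep only the plaquettes inside the box.

We now use the axial gauge, as in \cite{GW,BG}. Let $T$ be the spanning tree of the box formed by its bottom side and all its vertical edges. Let $G_x$ be the product of the matrices along $T$ from the lower left corner to the vertex $x$, and put $\tilde Q_e=G_xQ_eG_y^{-1}$ for $e=(x,y)$. This change preserves the traces of closed walks, and $\tilde Q_e=I$ on $T$. For a plaquette $p$ with top side $e$ and bottom side $e'$, both directed to the right, put $U_p=\tilde Q_e\tilde Q_{e'}^{-1}$. Then $U_p$ is conjugate to $Q_p$ or to its inverse.

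Under product Haar measure, conditioning on the matrices on $T$ shows that the $\tilde Q_e$ with $e\notin T$ are independent and Haar distributed. Going up each column, we see that the same holds for the $U_p$. Hence under the Gibbs measure the $U_p$ are independent with law $\nu$. For each horizontal edge $e$ directed to the right, $\tilde Q_e$ is the product of the $U_p$ below $e$, from top to bottom. So $\tr Q_\ell=\tr u$ for a fixed word $u$ in the $U_p^{\pm1}$, and Lemma \ref{l:words} applies. The last assertion follows from Lemma \ref{l:powers}.
\end{proof}

\section{Loops of area zero in any dimension}\label{s:zero}
As in \cite{BG}, the example is built from a commutator. We take a single commutator of two large squares, and estimate it by iterating the loop equation.

\begin{proof}[Proof of Proposition \ref{p:zero}]
Write $\langle\cdot\rangle=\langle\cdot\rangle_{\Lambda_N,N,\beta}$ and $[\gamma]=\tr Q_\gamma$, and allow closed walks to have backtracks. Put $q=4(d-1)|\beta|$. We may assume $q\le1$, since otherwise there is nothing to prove.

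Let $\gamma$ be a closed walk starting with the edge $e$. Suppose that either $\gamma$ has no other occurrence of $e^{\pm1}$, or $\gamma=e\gamma_1e^{-1}\gamma_2$ with $\gamma_1,\gamma_2$ avoiding $e^{\pm1}$. Put $\sigma=0$ in the first case and $\sigma=[\gamma_1][\gamma_2]$ in the second. Apply \eqref{e:ibp} to the flow $Q_e\mapsto e^{sX}Q_e$, with $V=Q_\gamma$ and $g=[\gamma']$ for an arbitrary closed walk $\gamma'$. By \eqref{e:sums} and \eqref{e:L}, as $N\to\infty$,
\begin{equation}\label{e:loop}
\bigl\langle[\gamma][\gamma']\bigr\rangle=\bigl\langle\sigma[\gamma']\bigr\rangle+\beta\sum_p\bigl\langle([p^{-1}\gamma]-[p\gamma])\,[\gamma']\bigr\rangle+O(1/N).
\end{equation}
Here $p$ runs over the $2(d-1)$ plaquettes containing $e$, each written as a closed walk starting with $e$.

Let $a$ and $b$ be the boundaries of the squares $[0,n]^2$ and $[-n,0]^2$ in a coordinate plane, both based at the origin. The loop $\ell=aba^{-1}b^{-1}$ has area zero. Colour the $n$ top edges of $a$ red and the $n$ bottom edges of $b$ blue. No plaquette contains two coloured edges. So inserting a plaquette at one coloured edge does not affect the passages of a walk through the others.

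First, if $\gamma$ traverses $j$ of the blue edges exactly once each, then for every $\gamma'$,
\begin{equation}\label{e:blue}
\limsup_{N\to\infty}\bigl|\bigl\langle[\gamma][\gamma']\bigr\rangle\bigr|\le q^j.
\end{equation}
This is trivial for $j=0$, and follows by induction from \eqref{e:loop} at one of these edges.

Next, call a red edge \emph{good} for $\gamma$ if, for one of its directions $e$ and after a cyclic shift, $\gamma=e\gamma_1e^{-1}\gamma_2$, where $\gamma_1,\gamma_2$ avoid $e^{\pm1}$ and $\gamma_1$ traverses every blue edge exactly once. Let $M_j$ be the supremum of $\limsup_N|\langle[\gamma]\rangle|$ over closed walks with at least $j$ good edges. Apply \eqref{e:loop} at a good edge, with $\gamma'$ the empty walk. The other good edges remain good for $p^{\pm1}\gamma$, and \eqref{e:blue} bounds the term $\langle\sigma\rangle$. Hence $M_j\le q^n+qM_{j-1}$. Since $M_0\le1$ and $q\le 1$, we get $M_n\le(n+1)q^n\le(2q)^n$. All $n$ red edges are good for $\ell$, which completes the proof.
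\end{proof}

\section{Concluding Remarks and Open questions}\label{s:oq}
The recursion \eqref{e:rec} is convenient for computation. For two distinct letters $a,b$ it gives $F_{aba^{-1}b^{-1}}=2\beta^2-\beta^4$ and $F_{a^2b^2a^{-2}b^{-2}}=0$. So in the plane a loop of area zero can have a limit that vanishes identically.

The restriction $|\beta|<1/2$ enters Lemma \ref{l:root} through the requirement that the point $-2\beta$ lie in the open unit disc. Our argument therefore says nothing about the plaquette at or beyond the transition, where the $U(N)$ model is understood through \cite{GW,Wadia,HP}. Proposition \ref{p:exact} holds for every $\beta$. It would be interesting to find a deterministic inequality like Lemma \ref{l:root} for the weak coupling phase.

\end{document}
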